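\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\title[Continuation criteria for Euler-alignment]{The density governs breakdown in the multidimensional Euler-alignment system with critical and subcritical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic Euler--alignment system with dissipation of order
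$\alpha$ in dimension $d\geq2$, for large data and general velocity
fields. For $1\leq\alpha<2$ we prove that a smooth solution persists as
long as its density stays between two positive constants and has small
mean oscillation at small scales. This condition is scaling invariant
and does not involve the velocity. If it holds for all time, the
solution converges exponentially to a traveling profile. For every
$0<\alpha<2$, bounds on the density and a $C^{1-\alpha/2}$ bound on the
velocity also prevent breakdown. As a consequence, the spectral gap is
the only obstruction to global regularity when $\alpha\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

The Euler--alignment system is the hydrodynamic form of the
Cucker--Smale model of flocking \cite{CS}. For a density $\rho$ and a
velocity $u=(u_1,\dots,u_d)$ it reads
\begin{equation}\label{eq:EAS}
 \begin{cases}
  \,\partial_t\rho+\nabla\cdot(\rho u)=0,\\[4pt]
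  \,\partial_tu+u\cdot\nabla u
  =\displaystyle\mathrm{p.v.}\int_{\R^d}\psi(x-y)\bigl(u(y)-u(x)\bigr)\rho(y)\dd y .
 \end{cases}
\end{equation}
When $\psi$ is bounded, regularity is decided by critical thresholds,
and supercritical data break down \cite{TT,HT,CT}. We are concerned with
the strongly singular kernel
\[
 \psi(z)=c_{d,\alpha}|z|^{-d-\alpha},\qquad 0<\alpha<2,
\]
of the operator $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. Since vacuum in
the data can produce singularities \cite{Tan,AC}, we work on $\T^d$ with
a positive initial density.

Much of the theory rests on the quantities
\[
 F:=\frac{\nabla\cdot u-\Lambda^\alpha\rho}{\rho},\qquad
 \cS:=(\nabla\cdot u)^2-\operatorname{tr}\bigl((\nabla u)^2\bigr),
\]
which are related by
\begin{equation}\label{eq:F}
 (\partial_t+u\cdot\nabla)F=\cS/\rho .
\end{equation}
The term $\cS$ is called the spectral gap. In one dimension it is zero,
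and all smooth solutions are global \cite{DKRT,ST1,ST3}. It is also zero
for unidirectional flows. Their global regularity was proved by Lear and
Shvydkoy \cite{LS} for $1<\alpha<2$, by Li, Miao, Tan and Xue
\cite{LMTX} for $\alpha=1$ (see also \cite{Lear}), and recently by Tan
and Xue \cite{TX} for $0<\alpha<1$.

For general flows, global solutions have been obtained under smallness
assumptions \cite{Shv,DMPW}. For large data, the continuation criterion
of \cite{LS} asks for a bound on
$\norm{\nabla\rho}{L^\infty}+\norm{\nabla u}{L^\infty}$. Weaker criteria,
in terms of H\"older norms, appear in \cite{LS,LMTX}, but only for
unidirectional flows, where $F$ is bounded a priori. The Lipschitz
criterion lies far above the level of the natural scaling
\begin{equation}\label{eq:scaling}
 \rho(\lambda x,\lambda^\alpha t),\qquad
 \lambda^{\alpha-1}u(\lambda x,\lambda^\alpha t).
\end{equation}
It therefore says little about what a singularity would look like. For
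$\alpha\geq1$ the maximum principle controls $u$ at or above the level
\eqref{eq:scaling}, and one may ask whether the velocity can lose
smoothness while the density remains continuous and positive. This is
not just a question of parabolic regularity, because the source in
\eqref{eq:F} is quadratic in $\nabla u$ and $F$ is not diffused.

\bigskip

We show that the answer is negative, and that even continuity is more
than is needed. Throughout, $d\geq2$, $m>d/2+1$ is an integer,
\begin{equation}\label{eq:data}
 (\rho_0,u_0)\in H^{m+\alpha}(\T^d)\times H^{m+1}(\T^d),\qquad \min\rho_0>0,
\end{equation}
and $(\rho,u)$ is the maximal solution, defined on $[0,T_*)$. Given
$T\leq T_*$, set
\[
 \omega(r):=\sup_{t<T}\ \sup_{B}\ \frac1{|B|}\int_B|\rho(y,t)-\rho_B(t)|\dd y,
 \qquad
 \nu(r):=\sup_{t<T}\ \sup_{|x-y|\leq r}|u(x,t)-u(y,t)|,
\]
where $B$ runs over the balls of radius $r$ and $\rho_B$ is the average
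over $B$.

\begin{theorem}[Continuation and flocking from the density alone]\label{thm:main}
Let $1\leq\alpha<2$ and $\Theta\geq1$. There is
$\varepsilon=\varepsilon(d,\alpha,\Theta)>0$ with the following property.
Suppose that, for some $a>0$,
\begin{equation}\label{eq:bounds}
 a\leq\rho\leq\Theta a\qquad\text{on }\T^d\times[0,T),
\end{equation}
and that
\begin{equation}\label{eq:VMO}
 \limsup_{r\to0}\omega(r)\leq\varepsilon a .
\end{equation}
If $T<\infty$, then $T_*>T$. If $T=T_*=\infty$, there are a positive
continuous function $\rho_\infty$ and constants $C,\kappa>0$ such that
\begin{equation}\label{eq:flock}
 \norm{u(t)-\bar u}{W^{1,\infty}}
 +\norm{\rho(t)-\rho_\infty(\cdot-\bar ut)}{L^\infty}\leq Ce^{-\kappa t},
 \qquad \bar u:=\frac{\int\rho_0u_0\dd x}{\int\rho_0\dd x}.
\end{equation}
\end{theorem}

The constant $\varepsilon$ does not depend on the size of the velocity,
even when $\alpha=1$. Thus at a first singular time the density must
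approach vacuum, become unbounded, or oscillate by a definite amount at
arbitrarily small scales. Condition \eqref{eq:VMO} holds if $\rho(t)$ has
any modulus of continuity uniformly in $t$. By Poincar\'e's inequality it
also holds if the functions $|\nabla\rho(t)|^d$ are uniformly integrable.

The next theorem includes the supercritical range. Its first part asks
for no continuity of the density.

\begin{theorem}[Criteria for all orders]\label{thm:all}
Let $0<\alpha<2$, and assume \eqref{eq:bounds}.
\begin{enumerate}
\item[(i)] If $T<\infty$ and $u\in L^\infty(0,T;C^{1-\alpha/2})$, then $T_*>T$.
\item[(ii)] There is $\varepsilon=\varepsilon(d,\alpha,\Theta)>0$ such that
both conclusions of Theorem~\ref{thm:main} hold whenever
\begin{equation}\label{eq:critical}
 \limsup_{r\to0}\bigl(\omega(r)+r^{\alpha-1}\nu(r)\bigr)\leq\varepsilon a .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[The spectral gap criterion]\label{cor:gap}
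Let $T\leq T_*$ be finite, and suppose that
$\int_0^T\norm{\cS(t)}{L^\infty}\dd t<\infty$. If $\alpha<1$, assume also
that $u\in L^\infty(0,T;C^\sigma)$ for some $\sigma>1-\alpha$. Then
$T_*>T$.
\end{corollary}

In the case $\cS=0$, the corollary gives back the global existence
theorems of \cite{LS,LMTX} and the supercritical continuation criterion
of \cite{LMTX}.

We state the limits of these results plainly. They are conditional, and
they do not decide whether smooth solutions of \eqref{eq:EAS} can break
down. For $\alpha<1$ they keep a hypothesis on the velocity, so they do
not contain the theorem of \cite{TX}. We do not know whether
\eqref{eq:VMO} can be dropped or the exponent $1-\alpha/2$ lowered.

The proof does not try to bound $\cS$ in advance. We let
$K=1+\sup\norm{F}{L^\infty}$ grow and keep track of the length
\[
 \ell:=K^{-1/\alpha}.
\]
The specific volume $1/\rho$ solves the same linear equation as $u$, with
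source $F$. A De Giorgi argument then shows that the density is H\"older
continuous below the scale $\ell$. Below that scale the equation for $u$
has nearly constant coefficients, so a $C^\sigma$ bound on $u$ yields
$|\nabla u|\lesssim\ell^{\sigma-1}$. Inserting this in \eqref{eq:F} gives
\[
 K'\lesssim K^{2(1-\sigma)/\alpha},
\]
which rules out blow-up precisely when $\sigma\geq1-\alpha/2$. Finally,
small mean oscillation of the density provides such a $C^\sigma$ bound,
with constants independent of $K$.

For $\alpha\geq1$ the last step cannot use the alignment force pointwise,
since that force is not bounded on smooth functions when $\rho$ is merely
continuous. We use its weak form with respect to the measure
$\rho\dd x$, and test functions that have mean zero for this measure.

The tools have well-known ancestors. Our H\"older estimate adapts the
nonlocal De Giorgi method of \cite{CV,CCV}, with a moving frame as in
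\cite{Sil}. Testing against solutions of a backward equation is in the
spirit of \cite{KN}. Regularity for nonlocal elliptic equations with
coefficients of vanishing mean oscillation was studied in \cite{Now}.

\bigskip
Section~\ref{sec:prelim} recalls the local theory and introduces the
linear alignment equation. Sections~\ref{sec:holder} and~\ref{sec:freq}
prove two estimates for that equation. Section~\ref{sec:gap} bounds $F$
and then $\nabla\rho$. Section~\ref{sec:proofs} completes the proofs of
the main results.

\subsection*{Notations}
Functions on $\T^d=(\R/2\pi\Z)^d$ are identified with their periodic
extensions, and integrals are over $\R^d$ unless indicated otherwise. We
write $\jb x=1+|x|$, $D_t=\partial_t+u\cdot\nabla$, and
\[
 [\theta]_s=\sup_{x\neq y}\frac{|\theta(x)-\theta(y)|}{|x-y|^s},\qquad 0\leq s\leq1 .
\]
Thus $[\theta]_0$ is the oscillation of $\theta$.

Fix a radial Schwartz function $\varphi_0$ with $\widehat\varphi_0$
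supported in $\{\frac12\leq|\xi|\leq2\}$ and
$\sum_{j\geq0}\widehat\varphi_0(2^{-j}\xi)=1$ for $|\xi|\geq1$. For
$r=2^{-j}\leq1$, let $\Delta_r$ be the Fourier multiplier
$\widehat\varphi_0(r\xi)$. We use the following standard facts
\cite{BCD}, in which $0<s<1$ and $0\leq\sigma\leq1$:
\begin{equation}\label{eq:LP}
 \begin{gathered}
 \norm{\Delta_r\theta}{L^\infty}\lesssim r^\sigma[\theta]_\sigma,\qquad
 [\theta]_s\lesssim\sup_r r^{-s}\norm{\Delta_r\theta}{L^\infty},\\
 \norm{\nabla\theta}{L^\infty}\lesssim\sum_r r^{-1}\norm{\Delta_r\theta}{L^\infty},\qquad
 [\nabla\theta]_s\approx\sup_r r^{-1-s}\norm{\Delta_r\theta}{L^\infty}.
 \end{gathered}
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local well-posedness theory and a priori bounds}
The following result is \cite[Theorem~1.1]{LS}. It holds for general
velocity fields.

\begin{proposition}\label{prop:LWP}
Let $0<\alpha<2$. For data \eqref{eq:data}, the system \eqref{eq:EAS} has
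a unique maximal non-vacuum solution with
\[
 \rho\in C_{\mathrm w}([0,T_*);H^{m+\alpha}),\qquad
 u\in C_{\mathrm w}([0,T_*);H^{m+1})\cap L^2_{\mathrm{loc}}([0,T_*);\dot H^{m+1+\alpha/2}).
\]
If $T_*<\infty$, then
$\sup_{t<T_*}\bigl(\norm{\nabla\rho}{L^\infty}+\norm{\nabla u}{L^\infty}\bigr)=\infty$.
\end{proposition}

By Sobolev embedding, $u$, $\rho$ and $F$ are bounded in $C^{9/4}$,
$C^{5/4+\alpha}$ and $C^{5/4}$, respectively, on compact subintervals of
$[0,T_*)$. Every norm that we absorb below is therefore finite.

Mass and momentum are conserved. The periodized kernel has a positive
lower bound, so the maximum principle, applied to each component of $u$,
gives constants $C,\kappa_0>0$ with
\begin{equation}\label{eq:V}
 \norm{u(t)-\bar u}{L^\infty}\leq Ce^{-\kappa_0t},\qquad 0\leq t<T_*;
\end{equation}
see \cite{TT}. The identity \eqref{eq:F} is derived in
\cite[Section~2]{LS}. Set $v:=1/\rho$. Integrating \eqref{eq:F} along
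trajectories gives
\begin{equation}\label{eq:Fsup}
 \norm{F(t)}{L^\infty}\leq\norm{F(0)}{L^\infty}+\int_0^t\norm{v\cS}{L^\infty}\dd t'.
\end{equation}
If $\nabla u$ is bounded on a finite time interval, the flow map is
uniformly bi-Lipschitz there, and we also get
\begin{equation}\label{eq:Fhol}
 [F(t)]_\beta\lesssim[F(0)]_\beta+\int_0^t[v\cS]_\beta\dd t',\qquad 0<\beta\leq1 .
\end{equation}

\subsection{The alignment equation}
For a function $g$, put
\[
 L_g\theta(x):=\mathrm{p.v.}\int\psi(x-y)g(y)\bigl(\theta(y)-\theta(x)\bigr)\dd y,
 \qquad L:=L_\rho .
\]
We shall study the linear equation
\begin{equation}\label{eq:lin}
 D_t\theta=L\theta+f .
\end{equation}
Each component of $u$ solves it with $f=0$. Moreover, $v$ solves it with
$f=F$. Indeed,
\[
 Lv(x)=v(x)\,\mathrm{p.v.}\!\int\psi(x-y)\bigl(\rho(x)-\rho(y)\bigr)\dd y=v\Lambda^\alpha\rho,
 \qquad D_tv=v\nabla\cdot u=v\Lambda^\alpha\rho+F .
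\]
By the continuity equation, \eqref{eq:lin} has the weak form
\begin{equation}\label{eq:weak}
 \frac{\mathrm d}{\mathrm dt}\int\rho\theta\varphi
 =\int\rho\theta\,D_t\varphi-\cE_\rho(\theta,\varphi)+\int\rho f\varphi
\end{equation}
for smooth, rapidly decaying $\varphi$, where
\[
 \cE_\rho(\theta,\varphi):=\frac12\iint\psi(x-y)\rho(x)\rho(y)
 \bigl(\theta(x)-\theta(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)\dd x\dd y .
\]

We will often zoom in along a trajectory $x(t)$ of $u$. Given $t_0$ and
$r>0$, evaluate all functions at the point
$\bigl(x(t_0+r^\alpha t)+rx,\ t_0+r^\alpha t\bigr)$, and replace $u$ by
$r^{\alpha-1}(u-\dot x)$ and $f$ by $r^\alpha f$. This preserves the
continuity equation and \eqref{eq:lin}, and the new drift vanishes at the
origin. We call it the \emph{moving frame at scale $r$}.

\section{A H\"older estimate for the alignment equation}\label{sec:holder}

This section uses only upper and lower bounds on the density. The drift
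is allowed to be critical and large.

\begin{proposition}\label{prop:holder}
Let $0<\alpha<2$ and $T'<T_*$. Suppose that $a\leq\rho\leq\Theta a$ and
$[u]_{(1-\alpha)_+}\leq U$ on $[0,T']$. There are $\gamma\in(0,1)$ and
$C$, depending only on $d,\alpha,a,\Theta,U$, such that the following
holds. If $(\theta,f)$ is $(u_i,0)$ or $(v,F)$, then for all
$\ell\in(0,1]$,
\begin{equation}\label{eq:holder}
 \sup_{[0,T']}[\theta]_\gamma\leq C\ell^{-\gamma}
 \Bigl(\sup_{[0,T']}\norm\theta{L^\infty}
 +\ell^\alpha\sup_{[0,T']}\norm f{L^\infty}
 +\ell^\alpha\norm{L\theta(0)}{L^\infty}\Bigr).
\end{equation}
\end{proposition}

The proof iterates the following decay of oscillation.

\begin{lemma}\label{lem:osc}
There are $\tau\in(0,1]$ and $\eta\in(0,\frac12]$, depending only on
$d,\alpha,a,\Theta,U$, with the following property. Let the continuity
equation and \eqref{eq:lin} hold for $t\in[-\tau,0]$, with
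$a\leq\rho\leq\Theta a$. Suppose that
\[
 |u|\leq U,\quad |f|\leq\eta,\quad|\theta|\leq1\quad\text{for }|x|\leq1,
 \qquad |\theta|\leq1+\eta|x|^{\alpha/4}\quad\text{for }|x|>1 .
\]
Then on $B_{1/2}\times[-\tau/2,0]$ either $\theta\leq1-\eta/2$ or
$\theta\geq-1+\eta/2$.
\end{lemma}

\begin{proof}
Let $g(t):=\int_{B_1}(\frac12-\theta)_+\dd x$. Since
$(\frac12-\theta)_++(\frac12+\theta)_+\geq1$, we may replace $\theta$ by
$-\theta$ if necessary and assume that
\begin{equation}\label{eq:gmass}
 \int_{-\tau}^{-\tau/2}g\dd t\geq\frac{\tau|B_1|}4 .
\end{equation}
Put $c_0:=a\min_{|z|\leq2}\psi(z)$ and
\[
 e(t):=\exp\Bigl(-\frac{c_0}\eta\int_{-\tau}^tg\Bigr),\qquad
 \phi(x):=2\min\{1,(2|x|-1)_+\}\max\{1,|x|\}^{\alpha/4}.
\]
The function $\phi$ is Lipschitz, vanishes on $B_{1/2}$, and satisfies
$\sup_x\int\psi(x-y)|\phi(x)-\phi(y)|^2\dd y<\infty$. For $k\geq0$ define
\[
 \Phi_k:=1-\eta+\eta\Bigl(e(t)+\phi(x)+\frac{1-2^{-k}}4\Bigr),\qquad
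 w_k:=\frac{(\theta-\Phi_k)_+}\eta,\qquad n_k:=(\Phi_k-\theta)_+ .
\]
Then $0\leq w_k\leq1$, and $w_k$ vanishes for $|x|\geq1$ and for
$t=-\tau$.

We drop the index $k$ for the moment. The equations give
\[
 \frac\eta2\frac{\mathrm d}{\mathrm dt}\int\rho w^2
 =-\cE_\rho(\theta,w)+\int\rho w\,(f-\eta e'-\eta u\cdot\nabla\phi).
\]
Since $\theta=\Phi+\eta w-n$ and $wn=0$,
\[
 \cE_\rho(\theta,w)=\eta\cE_\rho(w,w)+\eta\cE_\rho(\phi,w)
 +\iint\psi(x-y)\rho(x)\rho(y)w(x)n(y)\dd x\dd y .
\]
We have $n\geq(\frac12-\theta)_+$, so the double integral is at least
$c_0g\int\rho w$. It absorbs the term containing
$-\eta e'=c_0ge\leq c_0g$. By the Cauchy--Schwarz inequality,
\[
 |\cE_\rho(\phi,w)|\leq\tfrac12\cE_\rho(w,w)+C\,|\{w(\cdot,t)>0\}| .
\]
Let $A_k$ be the space-time measure of $\{w_k>0\}$. Dividing by $\eta$
and integrating in time, we obtain
\[
 \sup_t\norm{w_k}{L^2}^2+\int_{-\tau}^0\norm{\Lambda^{\alpha/2}w_k}{L^2}^2\dd t\leq CA_k,
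\]
with $C$ independent of $\tau$ and $\eta$. The Gagliardo--Nirenberg
inequality now yields $\iint w_k^{2+2\alpha/d}\leq CA_k^{1+\alpha/d}$. As
$w_k\geq2^{-k-3}$ on $\{w_{k+1}>0\}$, it follows that
\[
 A_{k+1}\leq C^{k+1}A_k^{1+\alpha/d},\qquad A_0\leq\tau|B_1| .
\]
Fix $\tau$ so small that this forces $A_k\to0$. Then
$\theta\leq1-\eta+\eta(e+\frac14)$ on $B_{1/2}\times[-\tau,0]$. Finally,
by \eqref{eq:gmass}, we may fix $\eta$ so small that $e\leq\frac14$ on
$[-\tau/2,0]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
For $t<0$, let $\rho$ and $\theta$ equal their initial values, let the
drift be zero, and let $f=-L\theta(0)$. The continuity equation and
\eqref{eq:lin} then hold for all $t\leq T'$. By linearity we may assume
that $|\theta|\leq1$ and $\ell^\alpha|f|\leq\eta$.

Set $q:=2^{-2/\alpha}$, so that $q\leq\frac12$ and $q^\alpha=\frac14$.
Choose $\gamma\in(0,\alpha/4)$ so small that
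\[
 2q^\gamma\geq2-\frac\eta2,\qquad
 2(R/q)^\gamma-2\leq\eta R^{\alpha/4}\quad\text{for all }R\geq1 .
\]
Fix $(x_0,t_0)$, and let $x(t)$ be the trajectory through this point.
For $j\in\Z$ let
\[
 Q_j:=\bigl\{(x,t):\ |x-x(t)|\leq\ell q^j,\ \ 0\leq t_0-t\leq\tau(\ell q^j)^\alpha\bigr\}.
\]
We construct nested intervals $I_j\supset\theta(Q_j)$ of length
$2q^{j\gamma}$. For $j\leq0$ take $I_j=[-q^{j\gamma},q^{j\gamma}]$.

Suppose that $I_j$ has been found for all $j\leq n$, where $n\geq0$. Pass
to the moving frame at scale $r=\ell q^n$, and normalize $\theta$ by the
increasing affine map that sends $I_n$ to $[-1,1]$. In $B_1$ the new
drift is bounded by $U$, because $r\leq1$. The new source is bounded by
$\eta q^{n(\alpha-\gamma)}\leq\eta$. Since the intervals are nested,
$|\theta|\leq2(|x|/q)^\gamma-1$ for $|x|>1$. Lemma~\ref{lem:osc}
therefore applies and provides $I_{n+1}\subset I_n$.

At time $t_0$ this gives
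$|\theta(x,t_0)-\theta(x_0,t_0)|\leq C(|x-x_0|/\ell)^\gamma$, which is
\eqref{eq:holder}.
\end{proof}

\section{A frequency-localized estimate}\label{sec:freq}

Fix $T'<T_*$ and assume that $a\leq\rho\leq\Theta a$ on $[0,T']$. In this
section all norms and seminorms, including $\omega$ and $\nu$, contain a
supremum over $[0,T']$, except those of $\theta_0:=\theta(0)$. The number
\begin{equation}\label{eq:delta}
 \delta(r):=\frac1a\Bigl(\sup_{R\geq r}\,(r/R)^{\alpha/2}\omega(R)+r^{\alpha-1}\nu(r)\Bigr)
\end{equation}
measures how far \eqref{eq:lin} is, at scale $r$, from the fractional
heat equation.

\subsection{The estimate for one dyadic block}

\begin{proposition}\label{prop:block}
Let $0<\alpha<2$, $(\alpha-1)_+<s\leq1$ and $0\leq\beta\leq1$. Every
continuous periodic solution of \eqref{eq:weak} with
$[\theta]_s+[f]_\beta<\infty$ satisfies
\begin{equation}\label{eq:block}
 \norm{\Delta_r\theta}{L^\infty}\leq\norm{\Delta_r\theta_0}{L^\infty}
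 +C\delta(r)\,r^s[\theta]_s+Ca^{-1}r^{\alpha+\beta}[f]_\beta
\end{equation}
for all dyadic $r\leq1$, where $C$ depends only on $d,\alpha,s,\Theta$.
\end{proposition}

\begin{proof}
We estimate $\Delta_r\theta$ at a point $(x_0,t_0)$. Pass to the moving
frame at scale $r$ through this point. Then divide $\rho$, $u$ and $f$ by
$a$, and multiply time by $a$. This reduces the problem to $r=a=1$,
$x_0=t_0=0$ and $u(0,t)=0$, on a time interval $[t_1,0]$ whose left
endpoint corresponds to the initial time. Write $\delta=\delta(r)$.

Fix a smooth $\chi\geq0$ supported in $B_1$ with $\int\chi=1$, and let
\[
 \mu(t):=\int\rho\chi\in[1,\Theta],\qquad c(t):=\frac1\mu\int\rho\theta\chi,
 \qquad |g|_*:=\int|g(y)|\jb y^{-d-3\alpha/4}\dd y .
\]
Comparing the averages of $\rho$ over consecutive dyadic balls shows that
the average of $|\rho-\mu|$ over $B_{2^j}$ is at most
$C\delta2^{j\alpha/2}$. Also, $\nu$ is subadditive, and
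$\mu'=\int\rho u\cdot\nabla\chi$. Hence
\begin{equation}\label{eq:local}
 |\rho-\mu|_*\lesssim\delta,\qquad |u(y)|\lesssim\delta\jb y,\qquad
 |\mu'|\lesssim\delta,\qquad|\theta(y)-c|\lesssim[\theta]_s\jb y .
\end{equation}

\emph{Step 1: the test function.} Let
\[
 \varphi(t):=\exp\Bigl(-\int_t^0\mu(t')\dd t'\,\Lambda^\alpha\Bigr)\varphi_0,
 \qquad\text{so that}\quad\partial_t\varphi=\mu\Lambda^\alpha\varphi,\quad\int\varphi=0 .
\]
On the support of $\widehat\varphi_0$ we have $|\xi|^\alpha\geq\frac14$.
Thus, for every $N$,
\begin{equation}\label{eq:schwartz}
 |\varphi|+|\nabla\varphi|+|\Lambda^\alpha\varphi|\leq C_Ne^{t/8}\jb x^{-N}.
\end{equation}
We correct $\varphi$ so that it has mean zero for the measure
$\rho\dd x$:
\[
 \widetilde\varphi:=\varphi-\lambda\chi,\qquad
 \lambda(t):=\frac1\mu\int\rho\varphi=\frac1\mu\int(\rho-\mu)\varphi .
\]
Then $\int\rho\widetilde\varphi=0$ and
$|\lambda|\lesssim\min\{1,\delta\}e^{t/8}$. Define
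\[
 I(t):=\frac1\mu\int\rho\theta\widetilde\varphi=\frac1\mu\int\rho(\theta-c)\varphi .
\]
By \eqref{eq:local} and \eqref{eq:schwartz},
\begin{equation}\label{eq:Iclose}
 |I|\lesssim[\theta]_se^{t/8},\qquad
 \Bigl|I-\int\theta\varphi\Bigr|
 =\frac1\mu\Bigl|\int(\rho-\mu)(\theta-c)\varphi\Bigr|\lesssim\delta[\theta]_se^{t/8}.
\end{equation}

\emph{Step 2: the evolution of $I$.} Apply \eqref{eq:weak} with the test
function $\widetilde\varphi$. Since $\int\rho\widetilde\varphi$ vanishes
at all times, so does $\int\rho D_t\widetilde\varphi$. We may therefore
replace $\theta$ by $\theta-c$ in the first term on the right. The term
containing $\lambda'$ then drops out, because $\int\rho(\theta-c)\chi=0$.
Using $\mu^2\int\theta\Lambda^\alpha\varphi=\cE_\mu(\theta,\varphi)$, we
find
\begin{equation}\label{eq:Iprime}
 \begin{aligned}
 (\mu I)'={}&\mu\int(\rho-\mu)(\theta-c)\Lambda^\alpha\varphi
 +\int\rho(\theta-c)\,u\cdot\nabla\widetilde\varphi
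 +\int\rho\bigl(f-f(0,t)\bigr)\widetilde\varphi\\
 &+\cE_\mu(\theta,\varphi)-\cE_\rho(\theta,\widetilde\varphi).
 \end{aligned}
\end{equation}
The first line on the right is
$O\bigl((\delta[\theta]_s+[f]_\beta)e^{t/8}\bigr)$. We claim that
\begin{equation}\label{eq:claim}
 |\cE_\rho(\theta,\widetilde\varphi)-\cE_\mu(\theta,\varphi)|\lesssim\delta[\theta]_se^{t/8}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:claim}.} Split $\psi=\psi_0+\psi_1$ by a
smooth radial cutoff, with $\psi_0$ supported in $|z|\leq2$ and $\psi_1$
in $|z|\geq1$.

For $|x-y|\leq2$ we have
\begin{multline*}
 \bigl|\rho(x)\rho(y)\bigl(\widetilde\varphi(x)-\widetilde\varphi(y)\bigr)
 -\mu^2\bigl(\varphi(x)-\varphi(y)\bigr)\bigr|\\
 \lesssim\bigl(|\rho(x)-\mu|+|\rho(y)-\mu|+\delta\bigr)|x-y|\,\jb x^{-N}e^{t/8}.
\end{multline*}
Since $s>\alpha-1$, the function $|z|^{s+1}\psi_0(z)$ is integrable. By
\eqref{eq:local}, the contribution of $\psi_0$ obeys \eqref{eq:claim}.

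For the contribution of $\psi_1$, set
$H_g(x):=\int\psi_1(x-y)g(y)(\theta(y)-\theta(x))\dd y$. Then
\begin{align*}
 H_g(x)-H_g(0)={}&\int\bigl(\psi_1(x-y)-\psi_1(y)\bigr)g(y)\bigl(\theta(y)-\theta(0)\bigr)\dd y\\
 &-\bigl(\theta(x)-\theta(0)\bigr)\int\psi_1(x-y)g(y)\dd y .
\end{align*}
We have $\psi_1(z)\lesssim\jb z^{-d-\alpha}$,
$|\nabla\psi_1(z)|\lesssim\jb z^{-d-\alpha-1}$ and
$\jb y\leq\jb x\jb{x-y}$. It follows that
\begin{equation}\label{eq:H}
 |H_g(x)-H_g(0)|\lesssim[\theta]_s\,|g|_*\,\jb x^{d+4}.
\end{equation}
By the symmetry of $\psi_1$, its contribution to
$\cE_\rho(\theta,\widetilde\varphi)-\cE_\mu(\theta,\varphi)$ equals
\[
 -\int\rho\widetilde\varphi\,H_{\rho-\mu}
 -\mu\int(\rho\widetilde\varphi-\mu\varphi)H_1 .
\]
Both $\rho\widetilde\varphi$ and $\rho\widetilde\varphi-\mu\varphi$ have
integral zero. We may thus subtract from $H_{\rho-\mu}$ and $H_1$ their
values at the origin. Now \eqref{eq:claim} follows from \eqref{eq:H},
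\eqref{eq:local} and the bound
$|\rho\widetilde\varphi-\mu\varphi|\leq|\rho-\mu||\varphi|+|\lambda|\rho\chi$.

\emph{Step 4: conclusion.} By \eqref{eq:local} and
\eqref{eq:Iclose}--\eqref{eq:claim}, we have
$|I'|\lesssim(\delta[\theta]_s+[f]_\beta)e^{t/8}$. Integrate over
$[t_1,0]$, and use \eqref{eq:Iclose} at both ends. At $t=0$, the integral
$\int\theta\varphi$ is the value that we want to bound. At $t=t_1$ it is
a value of $e^{-\zeta\Lambda^\alpha}\Delta_1\theta_0$ for some
$\zeta\geq0$, so it is at most $\norm{\Delta_1\theta_0}{L^\infty}$ in
absolute value. Undoing the scaling gives \eqref{eq:block}.
\end{proof}

\subsection{H\"older and Lipschitz bounds}

\begin{lemma}\label{lem:sum}
Let $\theta$ solve \eqref{eq:weak}, and let $0\leq\beta\leq1$.
\begin{enumerate}
\item[(i)] Let $(\alpha-1)_+<s<1$, $s\leq\alpha+\beta$ and
$[\theta]_s<\infty$. There is $\delta_0=\delta_0(d,\alpha,s,\Theta)>0$
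such that, if $\delta(r)\leq\delta_0$ for $r\leq r_1$, then
\[
 [\theta]_s\lesssim[\theta_0]_s+r_1^{-s}[\theta]_0+[f]_\beta .
\]
\item[(ii)] Let $\theta$ be Lipschitz in $x$, $\alpha+\beta>1$,
$0\leq\sigma<1$ and $0<\gamma\leq\frac14$. If
$\delta(r)\leq A(r/\ell)^\gamma$ for $r\leq\ell\leq1$, then
\[
 \norm{\nabla\theta}{L^\infty}\lesssim\norm{\theta_0}{C^{5/4}}
 +\ell^{\sigma-1}[\theta]_\sigma+[f]_\beta .
\]
If also $f=0$, then
$[\nabla\theta]_\gamma\lesssim\norm{\theta_0}{C^{5/4}}+\ell^{-\gamma}\norm{\nabla\theta}{L^\infty}$.
\end{enumerate}
The implicit constants do not depend on $T'$, $r_1$ or $\ell$.
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:block} when $r\leq r_1$ and the bound
$\norm{\Delta_r\theta}{L^\infty}\lesssim[\theta]_0$ when $r>r_1$. By
\eqref{eq:LP}, the term $C\delta_0[\theta]_s$ can be absorbed if
$\delta_0$ is small.

For (ii), the estimate \eqref{eq:block} with $s=1$ gives, for $r\leq\ell$,
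\begin{equation}\label{eq:s1}
 r^{-1}\norm{\Delta_r\theta}{L^\infty}\lesssim r^{1/4}\norm{\theta_0}{C^{5/4}}
 +A(r/\ell)^\gamma\norm{\nabla\theta}{L^\infty}+r^{\alpha+\beta-1}[f]_\beta .
\end{equation}
Sum over $r\leq c\ell$, with $c$ so small that the middle term can be
absorbed. The blocks with $r>c\ell$ contribute at most
$C\ell^{\sigma-1}[\theta]_\sigma$. The last assertion follows from
\eqref{eq:s1} for $r\leq\ell$, and from
$\norm{\Delta_r\theta}{L^\infty}\lesssim r\norm{\nabla\theta}{L^\infty}$
for $r>\ell$.
\end{proof}

\section{Control of the spectral gap}\label{sec:gap}

Throughout this section we assume \eqref{eq:bounds} and
\begin{equation}\label{eq:serrin}
 \sup_{t<T}\,[u(t)]_\sigma\leq U,\qquad\sigma:=1-\frac\alpha2 .
\end{equation}
Constants may depend on $d,\alpha,a,\Theta,U$ and the data.

\subsection{The bound for \texorpdfstring{$F$}{F}}
Define
\[
 K(t):=1+\sup_{t'\leq t}\norm{F(t')}{L^\infty},\qquad\ell(t):=K(t)^{-1/\alpha}.
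\]

\begin{proposition}\label{prop:K}
There are $\gamma\in(0,\min\{\frac\alpha2,\frac14\}]$ and $C$,
independent of $T$, such that for all $t<T$,
\begin{equation}\label{eq:ellbounds}
 [\rho(t)]_\gamma\leq C\ell(t)^{-\gamma},\qquad
 \norm{\nabla u(t)}{L^\infty}\leq C\ell(t)^{\sigma-1},\qquad
 [\nabla u(t)]_\gamma\leq C\ell(t)^{\sigma-1-\gamma}.
\end{equation}
Moreover, $K(t)\leq Ce^{Ct}$.
\end{proposition}

\begin{proof}
Fix $t<T$, and work on $[0,t]$ with $\ell=\ell(t)$. Since
$\sigma>(1-\alpha)_+$, Proposition~\ref{prop:holder} applies to
$(\theta,f)=(v,F)$. As $\ell^\alpha K=1$, it gives
\[
 |\rho(x,t')-\rho(y,t')|\leq C\min\{1,(|x-y|/\ell)^\gamma\},\qquad t'\leq t .
\]
This remains true if $\gamma$ is decreased, so we may take
$\gamma\leq\min\{\frac\alpha2,\frac14\}$. By \eqref{eq:serrin},
$r^{\alpha-1}\nu(r)\lesssim r^{\alpha/2}$. Therefore
\begin{equation}\label{eq:deltaell}
 \delta(r)\lesssim(r/\ell)^\gamma+r^{\alpha/2}\lesssim(r/\ell)^\gamma,\qquad r\leq\ell .
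\end{equation}
Lemma~\ref{lem:sum}(ii), applied to $\theta=u_i$ and $f=0$, yields the
other two bounds in \eqref{eq:ellbounds}. In particular,
\[
 \norm{v\cS(t)}{L^\infty}\lesssim\norm{\nabla u(t)}{L^\infty}^2
 \lesssim\ell(t)^{-\alpha}=K(t).
\]
The bound on $K$ follows from \eqref{eq:Fsup} and Gr\"onwall's
inequality.
\end{proof}

\subsection{The Lipschitz bound for the density}

\begin{proposition}\label{prop:Lip}
If $T<\infty$, then $\nabla u$ and $\nabla\rho$ are bounded on
$\T^d\times[0,T)$.
\end{proposition}

\begin{proof}
Constants may now depend on $T$. We work on $[0,T']$ with $T'<T$, and
norms include a supremum over this interval. By
Proposition~\ref{prop:K}, \eqref{eq:deltaell} and \eqref{eq:Fhol},
\[
 \norm u{C^{1+\gamma}}+[v]_\gamma+\norm F{C^\gamma}\leq C,\qquad\delta(r)\leq Cr^\gamma\quad(r\leq1).
\]
If $\alpha\geq1$, then Lemma~\ref{lem:sum}(ii) with $\theta=v$, $f=F$ and
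$\beta=\gamma$ bounds $\nabla v$, and the proof is complete.

Let $\alpha<1$. Decrease $\gamma$ so that $\alpha+\gamma<1$.
Lemma~\ref{lem:sum}(i), with $s=\alpha+\gamma$ and $\beta=\gamma$, gives
\begin{equation}\label{eq:valpha}
 [v]_{\alpha+\gamma}\leq C .
\end{equation}
Differentiating \eqref{eq:lin}, we see that $\partial_kv$ and
$\partial_ku$ solve \eqref{eq:weak} with the respective sources
\[
 f_1=\partial_kF-\partial_ku\cdot\nabla v+L_{\partial_k\rho}v,\qquad
 f_2=-\partial_ku\cdot\nabla u+L_{\partial_k\rho}u .
\]

By \eqref{eq:valpha}, the integral defining $L_{\partial_k\rho}v$
converges absolutely and is bounded by $C\norm{\nabla\rho}{L^\infty}$.
Thus
$\norm{f_1}{L^\infty}\lesssim\norm{\nabla F}{L^\infty}+\norm{\nabla v}{L^\infty}$.
Lemma~\ref{lem:sum}(i), with $s=\gamma$ and $\beta=0$, gives
\[
 [\nabla v]_\gamma\lesssim1+\norm{\nabla F}{L^\infty}+\norm{\nabla v}{L^\infty}.
\]
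We absorb the last term by interpolation between $[\nabla v]_\gamma$ and
$\norm v{L^\infty}$. This yields
\begin{equation}\label{eq:Z}
 Z:=\norm{\nabla v}{C^\gamma}+\norm{\nabla\rho}{C^\gamma}\lesssim1+\norm{\nabla F}{L^\infty}.
\end{equation}

Next, let $\beta:=1-\alpha+\gamma\in(0,1)$ and $g:=\partial_k\rho$. We
claim that $[L_gu]_\beta\lesssim Z$. Fix $x,x'$ with $h=|x-x'|$, and
write $g=g(x)+\widetilde g$, so that $|\widetilde g(y)|\leq Z|x-y|^\gamma$.
At both points we have
\[
 L_gu=-g(x)\Lambda^\alpha u+L_{\widetilde g}u,
 \qquad\text{and}\qquad [\Lambda^\alpha u]_\beta\lesssim\norm u{C^{1+\gamma}}\leq C .
\]
In $L_{\widetilde g}u(x)$ and $L_{\widetilde g}u(x')$, the region
$|y-x|\leq2h$ contributes $O(Zh^{1+\gamma-\alpha})$. Outside that region,
\[
 \bigl|\psi(x-y)(u(y)-u(x))-\psi(x'-y)(u(y)-u(x'))\bigr|\lesssim h|x-y|^{-d-\alpha}.
\]
Since $\gamma<\alpha$, the outer region also contributes
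$O(Zh^{1+\gamma-\alpha})$ to the difference. This proves the claim.

Consequently, $[f_2]_\beta\lesssim Z+\norm{\nabla^2u}{L^\infty}^\beta$. As
$\alpha+\beta>1$, Lemma~\ref{lem:sum}(ii) applies to the components of
$\partial_ku$. Since $\beta<1$, it gives
\[
 \norm{\nabla^2u}{L^\infty}\lesssim1+Z .
\]
Combining this bound with \eqref{eq:Z} and with \eqref{eq:Fhol} for the
exponent $1$, we obtain
\[
 \norm{\nabla F(t)}{L^\infty}\lesssim1+\int_0^t\sup_{t''\leq t'}\norm{\nabla F(t'')}{L^\infty}\dd t' .
\]
Gr\"onwall's inequality bounds $\nabla F$ on $[0,T)$, and then
\eqref{eq:Z} bounds $\nabla\rho$.
\end{proof}

\section{Continuation and asymptotic alignment}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (i) follows from Propositions~\ref{prop:Lip} and~\ref{prop:LWP}.

For (ii), let $s:=\max\{\frac\alpha2,1-\frac\alpha4\}$. Then
$(\alpha-1)_+<s<1$ and $s>\sigma=1-\frac\alpha2$. Let $\delta_0$ be the
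corresponding constant in Lemma~\ref{lem:sum}(i), and set
$\varepsilon:=\delta_0/4$. Since $\omega\leq\Theta a$, the hypothesis
\eqref{eq:critical} implies that $\limsup_{r\to0}\delta(r)\leq2\varepsilon$.
Hence $\delta(r)\leq\delta_0$ for $r\leq r_1$, with $r_1>0$ independent of
$T'<T$. Apply Lemma~\ref{lem:sum}(i) to $\theta=u_i$, with $f=0$ and
$\beta=1$. It gives
\begin{equation}\label{eq:us}
 \sup_{t<T}\,[u(t)]_s<\infty .
\end{equation}
If $T<\infty$, we conclude by part (i).

Suppose that $T=T_*=\infty$. Interpolation between \eqref{eq:us} and
\eqref{eq:V} gives $[u(t)]_\sigma\lesssim e^{-\kappa_1t}$ for some
$\kappa_1>0$. Let $\vartheta:=\gamma/(1+\gamma-\sigma)$. Interpolating
again and using \eqref{eq:ellbounds}, we find
\[
 \norm{\nabla u(t)}{L^\infty}\lesssim[u(t)]_\sigma^\vartheta[\nabla u(t)]_\gamma^{1-\vartheta}
 \lesssim e^{-\vartheta\kappa_1t}\ell(t)^{\sigma-1}=e^{-\vartheta\kappa_1t}K(t)^{1/2}.
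\]
By \eqref{eq:Fsup} and Gr\"onwall's inequality, $K$ is bounded on
$[0,\infty)$. Therefore $\nabla u$ decays exponentially, and
$[\rho(t)]_\gamma$ is uniformly bounded.

Let $\widetilde\rho(x,t):=\rho(x+\bar ut,t)$, and take $t'>t$. Between the
times $t$ and $t'$, a trajectory moves by $O(e^{-\kappa_0t})$ relative to
the uniform translation with velocity $\bar u$. The density along the
trajectory changes by $O(e^{-\vartheta\kappa_1t})$. Hence
\[
 \norm{\widetilde\rho(t')-\widetilde\rho(t)}{L^\infty}
 \lesssim e^{-\gamma\kappa_0t}+e^{-\vartheta\kappa_1t}.
\]
So $\widetilde\rho(t)$ converges uniformly to a continuous function
$\rho_\infty\geq a$, and \eqref{eq:flock} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:all}(ii), it suffices to show that
$r^{\alpha-1}\nu(r)\to0$ as $r\to0$. If $\alpha>1$, this follows from
\eqref{eq:V}. If $\alpha=1$, then \eqref{eq:V} and \eqref{eq:bounds} are
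exactly the hypotheses of Proposition~\ref{prop:holder}. Applying it to
$\theta=u_i$ with $\ell=1$ gives $\nu(r)\lesssim r^\gamma$. The exponent
$\gamma$ depends on the size of $u_0$, but $\varepsilon$ does not.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Since $D_tv=Lv+F$, the maximum principle gives
\[
 \norm{v(t)}{L^\infty}\leq\norm{v(0)}{L^\infty}+\int_0^t\norm F{L^\infty}\dd t' .
\]
Add this to \eqref{eq:Fsup} and apply Gr\"onwall's inequality. Because
$\norm\cS{L^\infty}$ is integrable, both $v$ and $F$ are bounded on
$[0,T)$, say $|F|\leq K$.

For the upper bound on the density we argue as in \cite{LS}. Let
$\rho_+(t)=\max\rho(\cdot,t)$. At a maximum point, and for $r\leq1$,
\[
 \Lambda^\alpha\rho\geq c\,r^{-\alpha}\rho_+-Cr^{-d-\alpha}\norm{\rho_0}{L^1(\T^d)} .
\]
Choose $r$ with $c\,r^{-\alpha}\geq K+1$. The equation
$D_t\rho=-\rho\Lambda^\alpha\rho-F\rho^2$ then yields
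$\rho_+'\leq-\rho_+^2+C\rho_+$ for almost every $t$. Thus
\eqref{eq:bounds} holds.

Proposition~\ref{prop:holder} now applies to $(v,F)$ and gives
$\omega(r)\to0$. For $\alpha\geq1$ we conclude by
Theorem~\ref{thm:main}. For $\alpha<1$ we also have
$r^{\alpha-1}\nu(r)\lesssim r^{\sigma+\alpha-1}\to0$, with $\sigma$ as in
the statement, and we conclude by Theorem~\ref{thm:all}(ii).
\end{proof}

\end{document}
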